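\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\qVC}{\widehat{\mathsf{VC}}}
\newcommand{\qEC}{\widehat{\mathsf{EC}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Cover Time of Quasirandom Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
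\maketitle

\begin{abstract}
\noindent
A quasirandom walk is a rotor router walk in which each vertex serves its neighbors in an arbitrary cyclic order, beginning at a uniformly random position. Friedrich and Sauerwald asked how much this randomness speeds up the covering of a graph. We show that on regular expanders of large constant degree the vertex and edge cover times are $\Theta(n\log\log n)$, while both the random walk and the worst-case deterministic walk need $\Theta(n\log n)$ steps. We determine these cover times up to an additive $\Oh(n)$, and prove that the order $n\log\log n$ is the smallest possible for any graph of bounded degree. On hypercubes, and on rapidly mixing regular graphs of large degree, the edge cover time is linear in the number of edges. The method also proves transience on nonamenable regular graphs of large degree.
\end{abstract}

\section{Introduction}

We study how quickly a rotor router walk explores a graph when its rotors are initialized at random. Each vertex has a cyclic order of its neighbors, chosen by an adversary, and a rotor that initially points to a uniformly random neighbor. The walk leaves a vertex in the direction of the rotor, which then advances by one position. Thus the first departure from a vertex is random and determines all later departures from it. We call this process the \emph{quasirandom walk}.

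\subsection{Deterministic and quasirandom walks}

The rotor mechanism goes back to the ``Eulerian walker'' of Priezzhev et al.~\cite{PDDK}. Cooper and Spencer~\cite{CS} and Holroyd and Propp~\cite{HP} showed that it reproduces several expected values of the random walk for all initial rotors. Arbitrary orders with random starting positions are also the basis of quasirandom rumor spreading~\cite{DFS}.

A single walk with independent uniform rotors has mainly been studied on infinite graphs. Angel and Holroyd~\cite{AH11} proved that it is recurrent on the binary tree and transient on regular trees of larger degree. Florescu, Levine and Peres~\cite{FLP} analyzed the comb and two directed lattices. Recently, Bou-Rabee and Peres~\cite{BP} proved recurrence and a shape theorem for clockwise rotors on $\mathbb{Z}^2$. Their argument shows that the walk is slow because certain ``live'' paths do not percolate. On trees, percolation of these paths conversely forces the walk to escape, but this implication fails on graphs with cycles~\cite{BP}. Showing that the walk is fast therefore requires a different approach.

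\subsection{Cover time of random and deterministic walks}

Let $G$ have $n$ vertices and $m$ edges. Feige~\cite{Fe} showed that the random walk needs at least $(1-o(1))\,n\ln n$ steps in expectation to visit all vertices. This order is attained by expanders~\cite{BK}, and Cooper and Frieze~\cite{CF} found the leading constant for random regular graphs. Covering all edges takes $\Omega(m\log m)$ steps~\cite{Zu91,Zu92}. A random walk that prefers unvisited edges covers high-girth expanders of even degree in linear time~\cite{BCF,OS}, but needs order $n\log n$ steps on random regular graphs of odd degree~\cite{Jo}. That walk has to mark edges.

With adversarial initial rotors, the cover time of the deterministic walk is $\Theta(m\diam(G))$ by results of Yanovski et al.~\cite{YWB} and Bampas et al.~\cite{Bampas}. Friedrich and Sauerwald~\cite{FS} compared it with the random walk on many graph classes. They closed by asking how much faster the quasirandom walk covers the vertices or edges. We are not aware of any earlier asymptotic improvement over the worst-case bound for expanders or hypercubes.

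\subsection{Cover time of quasirandom walks (our results)}

Let $\qVC(G)$ and $\qEC(G)$ be the expected vertex and edge cover times of the quasirandom walk, for the worst cyclic orders and the worst starting vertex. Let $B(v,r)$ be the ball of radius $r$ around $v$, and put
\[
 r^*(G):=\min\Big\{r\ge 0\colon \sum_{v\in V}e^{-|B(v,r)|}\le 1\Big\}.
\]
Our main result (Theorems~\ref{thm:upperexp} and~\ref{thm:lowerexp}) is the following. \emph{There is an absolute constant $d_0$ such that for every fixed $d\ge d_0$ and all $d$-regular graphs with spectral gap at least $d^{-1/300}$, both $\qVC(G)$ and $\qEC(G)$ equal}
\[
 2m\,r^*(G)+\Oh(n)\;=\;\Theta(n\log\log n).
\]
No assumption on short cycles is needed. The upper bound holds for all cyclic orders, and on random regular graphs so does the lower bound. As a counterpart of Feige's theorem, we show that $\qVC(G)=\Omega(n\log\log n)$ for every graph of bounded degree. The assumption on the spectral gap cannot be weakened beyond changing the exponent (Theorem~\ref{thm:slow}).

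All our upper bounds come from one tail estimate (Theorem~\ref{thm:main}), which also applies when the degree grows. Tables~\ref{tab:vertex} and~\ref{tab:edge} summarize its consequences. For example, the quasirandom walk covers the edges of the hypercube in optimal time, a factor $\log n$ faster than either of the other two walks.

\begin{table}[t]
\footnotesize\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|cl|}
\hline
\bf Graph class & \bf Random & \bf Deterministic & \multicolumn{2}{c|}{\bf Quasirandom}\\
\hline\hline
expander & $\Theta(n\log n)$ & $\Theta(n\log n)$ & $\Theta(n\log\log n)$ & (Thm.~\ref{thm:upperexp}, \ref{thm:lowerexp})\\
random $d$-regular & $\sim\frac{d-1}{d-2}\,n\ln n$ & $\Theta(n\log n)$ & $dn\log_{d-1}\ln n+\Oh(n)$ & (Thm.~\ref{thm:rrg})\\
hypercube & $\Theta(n\log n)$ & $\Theta(n\log^2 n)$ & $\Oh(n\log n)$ & (Thm.~\ref{thm:cube})\\
bounded degree & $\Omega(n\log n)$ & $\Omega(n\log n)$ & $\Omega(n\log\log n)$ & (Thm.~\ref{thm:universal})\\
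\hline
\end{tabular}
\caption{Vertex cover times. In the first two rows the degree is a sufficiently large constant. For the random and deterministic walk see \cite{FS,CF,Fe,Bampas}.}
\label{tab:vertex}
\end{table}

\begin{table}[t]
\footnotesize\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|cl|}
\hline
\bf Graph class & \bf Random & \bf Deterministic & \multicolumn{2}{c|}{\bf Quasirandom}\\
\hline\hline
expander & $\Theta(n\log n)$ & $\Theta(n\log n)$ & $\Theta(n\log\log n)$ & (Thm.~\ref{thm:upperexp}, \ref{thm:lowerexp})\\
$\lambda(G)\le d^{-\Omega(1)}$ & $\Omega(m\log n)$ & $\Theta\big(m\frac{\log n}{\log d}\big)$ & $\Theta\big(m+m\frac{\log\log n}{\log d}\big)$ & (Thm.~\ref{thm:upperlambda}, \ref{thm:lowerlambda})\\
$d\ge(\ln n/\gap(G))^{C_0}$ & $\Omega(m\log n)$ & $\Theta(m\diam(G))$ & $\Theta(m)$ & (Thm.~\ref{thm:dense})\\
hypercube & $\Theta(n\log^2 n)$ & $\Theta(n\log^2 n)$ & $\Theta(n\log n)$ & (Thm.~\ref{thm:cube})\\
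\hline
\end{tabular}
\caption{Edge cover times of $d$-regular graphs with $d$ sufficiently large.}
\label{tab:edge}
\end{table}

The proof splits the walk into rounds of at most $2m$ steps. We show that one round enlarges the visited set by a factor $n^{\Omega(1)}$, with a failure probability that is exponentially small in the size of that set. We apply this to the walk itself and to a walk that starts at a target vertex and reads all rotor sequences backwards. After a constant number of rounds the two visited sets meet, and this forces the first walk to reach the target. The only significant delay comes from unfavorable rotors close to the target, which explains the term $r^*(G)$.

\section{Models and Preliminaries}

\subsection{Random Walks and Graph-Theoretic Notation}

Graphs $G=(V,E)$ are simple and connected, and they are finite except in Section~\ref{sec:infinite}. We regard each edge as a pair of directed edges. A path has no repeated vertices.

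For a $d$-regular graph let $\bP$ be the transition matrix of the random walk, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. Put $\gap(G):=1-\lambda_2$ and $\lambda(G):=\max\{|\lambda_2|,|\lambda_n|\}$. Inner products and norms are those of $\ell_2(V)$ with counting measure, and $\bP^k(x,Y):=\sum_{y\in Y}\bP^k(x,y)$. A set $Y$ with $|Y|\le n/2$ has at least $\gap(G)|Y|/2$ neighbors outside $Y$. Hence
\begin{equation}\label{eq:balls}
 |B(v,r+t)|\ge\min\big\{(1+\gap(G)/2)^t\,|B(v,r)|,\ n/2\big\}.
\end{equation}

\subsection{Quasirandom Walks}

A \emph{mechanism} assigns to each vertex a cyclic order of its neighbors, each neighbor occurring once. Independent uniform starting positions turn these into \emph{rotor sequences} $\rho_1(z),\dots,\rho_{\deg(z)}(z)$. The $i$-th departure from $z$ leads to $\rho_i(z)$, with $i$ taken modulo $\deg(z)$. We write $\qVC(G)$ and $\qEC(G)$ for the expected time until all vertices, respectively all edges, have been visited, maximized over mechanisms and starting vertices.

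Let $x_0,x_1,\ldots$ be the \emph{distinct} vertices of the walk in order of discovery, and let $t_j$ be the time of the first visit to $x_j$. The history $\cF_j$ up to time $t_j$ determines $x_0,\dots,x_j$ and the rotor sequences of $x_0,\dots,x_{j-1}$. Given $\cF_j$, all other initial rotors are independent and uniform. In particular, from time $t_j$ on the walk can be coupled with a random walk until it first steps on a vertex it has seen before.

\subsection{Rounds}

Let the walk start at $s$. A \emph{round} consists of $\deg(s)$ consecutive returns to $s$. Let $A_k$ be the set of vertices visited in the first $k$ rounds, with $A_0:=\{s\}$. Rounds were used in \cite{YWB,Bampas,AH12}; we quote the following form of their basic property.

\begin{lem}[{\cite[Lem.~2.1 and 2.4]{FLP}}]\label{lem:rounds}
No directed edge is traversed twice in one round. Round $k+1$ traverses every directed edge that starts in $A_k$.
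\end{lem}

In particular, $B(s,k)\subseteq A_k$. Let $\tau(v):=\min\{k\colon v\in A_k\}$ and $\tau_{\max}:=\max_v\tau(v)<n$. Each vertex $v$ is left $\deg(v)$ times in every round after round $\tau(v)$. Therefore the vertex and edge cover times of the walk both lie between
\begin{equation}\label{eq:time}
 2m(\tau_{\max}-1)-\sum_{v\in V}\deg(v)\,\tau(v)
 \qquad\text{and}\qquad 2m(\tau_{\max}+1).
\end{equation}

A set $H$ of directed edges is \emph{closed} if every vertex $z$ has equal in- and out-degree in $H$, and its out-neighbors in $H$ form an initial segment of its rotor sequence. We say that $H$ \emph{saturates} $A$ if it contains all edges starting in $A$. Let $\Phi(A)$ be the set of vertices that are touched by every closed set saturating $A$. It depends only on the rotors outside $A$. This is another description of the circuit map of Bou-Rabee and Peres, and parts (i) and (ii) below are essentially in \cite[Sec.~2]{BP}.

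The \emph{reversed walk} uses the rotor sequences $\rho_{\deg(z)}(z),\dots,\rho_1(z)$. It is a quasirandom walk for the reversed mechanism. We denote its visited sets by $A'_j$ and its map by $\Phi'$.

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item[(i)] $A_{k+1}=\Phi(A_k)$.
\item[(ii)] If $x$ has a neighbor in $A$, then $\Phi(A)$ contains all vertices that the walk started at $x$ visits before it enters $A$.
\item[(iii)] Let the reversed walk start at $v$. If $A_i\cap A_j'\ne\emptyset$, then $v\in A_{i+j}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be closed and saturate $A$. Consider any walk that starts in $A$, repeats no edge starting in $A$, and follows the rotor sequences from their beginning outside $A$. By induction its edges are distinct and lie in $H$. Indeed, at the $i$-th arrival at $z\notin A$ we have found $i$ edges of $H$ into $z$. So $i\le\deg(z)$ and $(z,\rho_i(z))\in H$.

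This proves (ii) and $A_{k+1}\subseteq\Phi(A_k)$. By Lemma~\ref{lem:rounds}, the edges of round $k+1$ form a closed set $H_{k+1}$ saturating $A_k$. This gives (i).

Suppose that $A_{k+1}\cap Y=\emptyset$. The complement of $H_{k+1}$ is closed for the reversed sequences, saturates $Y$, and does not touch $A_k$. Hence $A_k\cap\Phi'(Y)=\emptyset$. Thus $A_i\cap A'_j\neq\emptyset$ implies $A_{i+1}\cap A'_{j-1}\ne\emptyset$, and (iii) follows by iteration.
\end{proof}

\section{Upper Bounds on the Quasirandom Cover Times}

Given $k$, we call an index $j<k$ \emph{plain} if $x_j$ is visited only once up to time $t_k$ and $x_{j+1}=\rho_1(x_j)$. Let $b_k$ be the number of indices $j<k$ that are not plain.

Throughout, $\eps>0$ is a sufficiently small absolute constant. For a $d$-regular graph and parameters $\gamma,\kappa\in(0,\eps]$ we put
\[
 \beta:=\kappa\gamma,\qquad
 \theta:=\frac{\eps\gamma}{\ln d},\qquad
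 k_0:=\Big\lceil\frac{20}{\beta}\ln\frac1\beta\Big\rceil,\qquad
 w:=\Big\lfloor\frac{\ln n}{20\gamma}\Big\rfloor .
\]
Let $\cG_k$ be the event $b_k\le\theta k$. A vertex set is \emph{small} if it has at most $n^{7/8}$ elements. A function is \emph{admissible} if it is nonnegative and has small support.

\begin{defi}
A $d$-regular graph with $d\ge\beta^{-10}$ is \emph{$(\gamma,\kappa)$-dispersing} if the following hold.
\begin{enumerate}
\item[(D1)] $\ip{f}{\bP^kg}\le 12e^{-\gamma k}\|f\|\|g\|$ for all admissible $f,g$ and $0\le k\le w+1$.
\item[(D2)] $\Pr[\cG_k]\ge1-e^{-\beta k}$ for $k_0\le k\le w$, all mechanisms and all starting vertices.
\item[(D3)] There is $T\le\gamma^{-1}\ln n\cdot\min\{d^{1/4},\ln n\}$ with $\sum_{t=0}^T\bP^t(x,y)\ge\frac1{2n}$ for all $x,y$.
\end{enumerate}
\end{defi}

These conditions will be verified in Sections~\ref{sec:bk} and~\ref{sec:common}. Our general bound is as follows.

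\begin{thm}\label{thm:main}
For every $\kappa$ there is an integer $C=C(\kappa)$ with the following property. For all $(\gamma,\kappa)$-dispersing graphs with $n\ge\gamma^{-C}$, all mechanisms, starting vertices $s$, sets $X\subseteq V$ and $i,j\ge0$,
\[
 \Pr[X\not\subseteq A_{i+j+C}]
 \le Ce^{-\gamma^{17}|B(s,i)|}+C\sum_{v\in X}e^{-\gamma^{17}|B(v,j)|}+e^{-n^{1/6}}.
\]
\end{thm}

\begin{cor}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(i)] If all balls of radius $r$ have at least $3\gamma^{-17}\ln n$ vertices, then $\qEC(G)=\Oh_\kappa(mr)$.
\item[(ii)] $\Ex[\tau(v)]=\Oh_{\gamma,\kappa}(1)$ for all $v\in V$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), the choice $X=V$ and $i=j=r$ gives $\Pr[\tau_{\max}>2r+C]=\Oh_\kappa(1/n)$. Now use $\tau_{\max}<n$ and \eqref{eq:time}. For (ii), take $X=\{v\}$ and $i=j$, and sum over $i<n$, noting that balls of radius $i$ have more than $i$ vertices.
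\end{proof}

In all lemmas of this section we assume $n\ge\gamma^{-C}$ with $C(\kappa)$ sufficiently large. Put $L:=\lfloor n^{\kappa/2000}\rfloor$ and $w_1:=\lceil w/10\rceil$. Then
\begin{equation}\label{eq:sizes}
 k_0\le w/20,\qquad w\le L^{1/4},\qquad \gamma^{-100}\le L,\qquad e^{-\beta w/10}\le 2L^{-10}.
\end{equation}
We will twice need the following standard escape estimate.

\begin{lem}\label{lem:escape}
Assume (D1). Let $A$ be small and $2\gamma^{-1}\ln(1/\gamma)\le\ell\le w/2$. For $x\in A$ let $\eta(x)$ be the probability that a random walk from $x$ avoids $A$ in steps $1,\dots,\ell$. Then $\sum_{x\in A}\eta(x)\ge\gamma^3|A|$.
\end{lem}
\begin{proof}
Set $\eta=0$ outside $A$. Start a random walk uniformly in $A$ and consider its last visit to $A$ up to step $2\ell$. By (D1), this visit is later than step $\ell$ with probability at most $\sum_{t>\ell}12e^{-\gamma t}\le1/2$. Hence
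\[
 |A|/2\le\sum_{t=0}^{\ell}\ip{\one_A}{\bP^t\eta}\le 24\gamma^{-1}|A|^{1/2}\|\eta\|.
\]
Therefore $\sum_x\eta(x)\ge\|\eta\|^2\ge(\gamma/48)^2|A|\ge\gamma^3|A|$.
\end{proof}

\subsection{Bounding short walks by ear decompositions}

In this and the next two subsections $G$ is $(\gamma,\kappa)$-dispersing and the mechanism is arbitrary. Let $\Gamma_k$ be the digraph of the edges traversed up to time $t_k$, and define
\[
 \bM_k(x,y):=\Pr[\cG_k\text{ and }x_k=y\mid x_0=x].
\]
We first show that a few deterministic steps can neither steer the walk into a small set nor bring it back over a long distance. Bounding a sum over a diagram by a product of operator norms is in the spirit of Mingo and Speicher~\cite{MS}. Here we cannot afford to enumerate the diagrams, so we leave the endpoints of the ears unspecified.

\begin{lem}\label{lem:ears}
Let $k_0\le k\le w$.
\begin{enumerate}
\item[(i)] For admissible $f,g$, both $\ip f{\bM_kg}$ and $\ip{\bP f}{\bM_kg}$ are at most $e^{-\gamma k/4}\|f\|\|g\|$.
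\item[(ii)] For every starting vertex, the probability that $\cG_k$ occurs and $\Gamma_k$ has a strongly connected component with at least $k/3$ vertices is at most $e^{-\gamma k/10}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\cG_k$ occurs. In case (i) let $y:=x_k$. In case (ii) let $y$ be the first discovered vertex of a large component. Fix a path from $x_0$ to $y$ made of edges traversed up to the first visit to $y$, and call it the \emph{stem}. In case (i) let $K$ be the vertex set of $\Gamma_k$. In case (ii) let $K$ consist of the stem and the component. Within $K$, every vertex is reachable from $x_0$ and can reach $y$.

We list the vertices of $K$, beginning with the stem. As long as the set $W$ of listed vertices differs from $K$, take the earliest listed vertex (the \emph{anchor}) with an edge of $\Gamma_k$ to some $v\in K\setminus W$. Take a path of $\Gamma_k$ from $v$ through $K\setminus W$ to a vertex of $W$ (an \emph{ear}), and append its new vertices in order. The length of an ear equals its number of new vertices. The list positions of successive anchors are nondecreasing.

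Every listed vertex $z\ne y$ has a \emph{designated} outgoing edge, namely the one on the stem or ear with which it was listed. Such a $z$ is one of $x_0,\dots,x_{k-1}$, and we \emph{mark} it if its index is not plain. If $z$ is unmarked, its designated edge is $(z,\rho_1(z))$.

\emph{There are at most $3\theta k$ ears.} Suppose an ear begins at $x_j$, where $j-1$ and $j$ are both plain. Then $(x_{j-1},x_j)$ is the only edge of $\Gamma_k$ into $x_j$ and the only one out of $x_{j-1}$. So the anchor is $x_{j-1}$ and has no edge into $W$, which forces $x_{j-1}=y$. Hence there are at most $2b_k+1$ ears. If $b_k=0$, then $\Gamma_k$ is a path and there are none. In either case there are at most $3b_k$.

\emph{Cheap ears have small total length.} Call an ear of length $j$ \emph{cheap} if $\bP^j(v,W)>e^{-\gamma j/2}$, with $v$ and $W$ as at the time of its construction. The first vertices of the ears are distinct. So by (D1) the number of cheap ears of length $j$ is at most
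\[
 e^{\gamma j/2}\ip{\one_K}{\bP^j\one_K}\le12(k+1)e^{-\gamma j/2}.
\]
With $j_0:=\gamma^{-1}\ln d$, and since $d\ge(\eps\gamma)^{-10}$, the cheap ears have total length at most
\begin{equation}\label{eq:cheap}
 3\theta k\,j_0+12(k+1)\sum_{j>j_0}je^{-\gamma j/2}=\Oh(\eps k).
\end{equation}
All implicit constants in this proof are absolute and independent of $\eps$.

\emph{Union bound.} The \emph{shape} of the decomposition records the lengths of the stem and the ears, the list positions of the anchors and of the marked vertices, and which ears are cheap. As the anchor positions are monotone, the number of shapes is at most
\[
 (k+1)\,2^{3\theta k}\Big(\sum_{i\le3\theta k}\binom{2k}{i}\Big)^{3}
 \le(k+1)\,d^{12\theta k}=e^{\Oh(\eps\gamma k)}.
\]
Here we used $e/\theta\le d$, and $\ln(k+1)\le\beta k$ for $k\ge k_0$.

Fix a shape with stem length $l$ and total ear length $p$. Consider any choice in $G$ of a stem from $x$ to $y$ and of ears that fits this shape. The listed vertices are distinct. So the probability that the rotors agree with this choice has one factor $1/d$ for each unmarked vertex other than $y$. We sum these probabilities over all choices, starting with the last ear. Given the earlier ears, an ear of length $j$ with $a$ marks contributes at most $d^{a}\sum_v\bP^j(v,W)$. Here $v$ ranges over neighbors of the anchor, and only over those with $\bP^j(v,W)\le e^{-\gamma j/2}$ if the ear is not cheap. The contribution is thus at most $d^{a+1}$ for a cheap ear and $d^{a+1}e^{-\gamma j/2}$ otherwise. A stem with $a$ marks contributes at most $d^a\bP^l(x,y)$.

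The total power of $d$ is at most $d^{4\theta k}=e^{4\eps\gamma k}$. By \eqref{eq:cheap}, the probability that $\cG_k$ occurs and the decomposition has given values $y,l,p$ is at most
\[
 e^{\Oh(\eps\gamma k)}\,\bP^l(x,y)\,e^{-\gamma p/2}.
\]
In case (i) we have $p=k-l$. Summing over $l$ and applying (D1) to $\bP^l$ or $\bP^{l+1}$ gives the bound $e^{\Oh(\eps\gamma k)}e^{-\gamma k/2}\|f\|\|g\|$. In case (ii) the stem meets the component only in $y$, so $p\ge k/3-1$. Summing over $y,l,p$ gives $e^{\Oh(\eps\gamma k)}e^{-\gamma k/6}$. Both claims follow as $\eps$ is small.
\end{proof}

\subsection{Growth of the visited set in one round}

We now pass from $w$ to $L$ discovered vertices. For $A\neq\emptyset$ let $\nu_A:=\bP\one_A/|A|$ be the distribution of a random neighbor of a random vertex of $A$.

\begin{lem}\label{lem:long}
Let $A$ be small and nonempty, and let $1\le|F|\le\min\{L^2|A|,n^{4/5}\}$. If $x_0$ has distribution $\nu_A$, then $x_{w_1},\dots,x_L\notin F$ with probability at least $1-L^{-6}$.
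\end{lem}
\begin{proof}
Let $\bM:=\sum_{k=w_1}^w\bM_k$. By Lemma~\ref{lem:ears} and \eqref{eq:sizes}, for admissible $f,g$,
\begin{equation}\label{eq:M}
 \ip f{\bM g},\ \ip{\bP f}{\bM g}\le L^{-9}\|f\|\|g\|.
\end{equation}
Starting from $\bar F=F$, add to $\bar F$ a vertex $z$ with $\bM(z,\bar F)>L^{-8}$ as long as one exists outside $\bar F$. After $|F|$ additions we would have $|F|L^{-8}<\ip{\one_{\bar F}}{\bM\one_{\bar F}}\le2|F|L^{-9}$, which is false. So we end with $|\bar F|\le2|F|$ and $\bM(z,\bar F)\le L^{-8}$ for all $z\notin\bar F$.

For $0\le j\le L$, let \emph{shadow $j$} be the walk from $x_j$ that uses independently resampled rotors at $x_0,\dots,x_{j-1}$ and the true initial rotors elsewhere. Given $\cF_j$ it is a quasirandom walk. It agrees with the true walk after time $t_j$ until it enters $\{x_0,\dots,x_{j-1}\}$. Let $y_0,y_1,\ldots$ be its distinct vertices. Call $i$ a \emph{cut} if the shadow avoids $y_0,\dots,y_{i-1}$ between its first visits to $y_i$ and $y_w$. The shadow \emph{succeeds} if it has a cut in $[w_1,w/2]$ and
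\[
 y_{w_1},\dots,y_w\notin\bar F\cup\{x_0,\dots,x_{j-1}\}.
\]

If $i$ is not a cut, then $y_{i-1}$ and $y_i$ lie in the same strongly connected component of the shadow's digraph $\Gamma_w$. So if there is no cut in $[w_1,w/2]$, some component has at least $w/3$ vertices. By (D2), Lemma~\ref{lem:ears}(ii) and \eqref{eq:M}, the conditional probability given $\cF_j$ that shadow $j$ fails is at most
\[
 we^{-\beta w_1}+e^{-\gamma w/10}+L^{-9}\sqrt L+\bM(x_j,\bar F)\le L^{-8}+\bM(x_j,\bar F).
\]
Also $\Ex[\bM(x_0,\bar F)]\le L^{-9}(2|F|/|A|)^{1/2}\le2L^{-8}$. Hence with probability at least $1-L^{-6}$, shadow $0$ and all shadows $j\le L$ with $x_j\notin\bar F$ succeed. Assume this.

Call $j$ \emph{clean} if shadow $j$ succeeds and agrees with the true walk until it reaches $y_w$. Then $0$ is clean. If $j$ is clean, then $x_{j+w_1},\dots,x_{j+w}\notin\bar F$. Let $i\in[w_1,w/2]$ be a cut of shadow $j$, and suppose that $j':=j+i\le L$. As $x_{j'}\notin\bar F$, shadow $j'$ succeeds. The true walk avoids $x_0,\dots,x_{j'-1}$ between times $t_{j'}$ and $t_{j+w}$. So the vertices of shadow $j'$ with index at most $w-i$ avoid this set. Those with index in $[w_1,w]$ avoid it because the shadow succeeds. Thus $j'$ is clean. The intervals $[j+w_1,j+w]$ obtained in this way cover $[w_1,L]$.
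\end{proof}

\begin{lem}\label{lem:growth}
If $1\le|A|\le n^{2/3}$, then $\Pr\big[|\Phi(A)|<\sqrt L\,|A|\big]\le2e^{-\gamma^{17}|A|}$.
\end{lem}
\begin{proof}
Let $a:=|A|$. We may assume $a\ge\gamma^{-13}$, as otherwise the bound is trivial. We will construct many disjoint walks that start next to $A$ and avoid $A$.

Consider first one walk with $x_0\sim\nu_A$, and call $x_0,\dots,x_{w_1}$ its \emph{early} vertices. Let $\cE$ be the event that no vertex is repeated in the first $k_0$ steps and that $\cG_k$ holds for $k_0<k\le w_1$. Its complement has probability at most $k_0^2/d+\sum_{k>k_0}e^{-\beta k}\le\gamma^4$. On $\cE$ the first $k_0$ steps are those of the coupled random walk. Lemma~\ref{lem:escape} with $\ell=k_0+1$ and Lemma~\ref{lem:ears}(i) therefore give
\begin{equation}\label{eq:early}
 \Pr[\cE\text{ and no early vertex is in }A]\ge\gamma^3-\gamma^4-\sum_{k>k_0}e^{-\gamma k/4}\ge\gamma^3-2\gamma^4.
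\end{equation}
Define a measure on $V$ by $\mu(z):=\Pr[\cE\text{ and }z\text{ is early}]$. For admissible $g$,
\[
 \ip\mu g\le\sum_{k\le k_0}\ip{\nu_A}{\bP^kg}+\sum_{k_0<k\le w_1}\ip{\nu_A}{\bM_kg}\le\gamma^{-2}a^{-1/2}\|g\|.
\]
The set $Z:=\{z\colon\mu(z)\ge1/(aL)\}$ has at most $waL$ elements and is small. Taking $g=\mu\one_Z$ shows $\sum_{z\in Z}\mu(z)^2\le\gamma^{-4}/a$. By Markov's inequality,
\begin{equation}\label{eq:mass}
 \Pr\big[\cE\text{ and }\mu(Z\cap\{x_0,\dots,x_{w_1}\})>\gamma^{-8}/a\big]\le\gamma^4.
\end{equation}

Now perform $N:=\lfloor\gamma^{13}a\rfloor$ trials. Each is an independent copy of this walk, with its own rotors. A trial \emph{claims} the vertices $x_0,\dots,x_L$ in order, but stops just before the $\mu$-measure of its claimed vertices would exceed $\gamma^{-9}/a$. Let $S$ be the set claimed by the earlier trials. Then $|S|\le aL$ and $\mu(S)\le\gamma^4$. The current trial is \emph{good} if it claims $L+1$ vertices, none of them in $A\cup S$.

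The probability that $\cE$ occurs and an early vertex lies in $S$ is at most $\mu(S)$. By Lemma~\ref{lem:long}, the vertices $x_{w_1},\dots,x_L$ avoid $F:=A\cup S\cup Z$ except with probability $L^{-6}\le\gamma^4$. Any $L+1$ vertices outside $Z$ have measure at most $2/a$. Together with \eqref{eq:early} and \eqref{eq:mass}, this shows that each trial is good with conditional probability at least $\gamma^3-5\gamma^4\ge\gamma^3/2$. By a Chernoff bound, at least $\gamma^3N/4$ trials are good except with probability $e^{-\gamma^3N/16}\le e^{-\gamma^{17}a}$.

When a vertex is claimed for the first time, we declare its initial rotor in the current trial to be its true initial rotor. This rotor has not been inspected before. Unclaimed vertices receive fresh rotors at the end. The true rotors are then independent and uniform, and every good trial is a walk for the true rotors. By Lemma~\ref{lem:closed}(ii), its vertices lie in $\Phi(A)$. As good trials are disjoint, $|\Phi(A)|\ge\gamma^3NL/4\ge\sqrt L\,a$.
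\end{proof}

\subsection{Meeting the reversed walk}

\begin{lem}\label{lem:meet}
Let $|A|\ge n^{2/3}$. The probability that a quasirandom walk discovers at least $n^{2/3}$ vertices before it enters $A$ is at most $ne^{-n^{1/5}}$.
\end{lem}
\begin{proof}
Let $T$ be as in (D3), so that $T\le n^{1/200}$. Give a walk of length $t$ the weight $d^{-t}$, and let $\xi:=\max_z\sum_{t=0}^T\bP^t(z,z)$. For $t\ge1$, all entries of $\bP^t$ are at most $\min\{1/d,12e^{-\gamma\min\{t,w\}}\}$. Thus
\[
 \xi-1=\Oh\Big(\frac{\ln d}{\gamma d}+Tn^{-1/20}\Big),\qquad\text{and hence}\qquad\xi^{T+1}\le n^{1/20}.
\]
Every walk is its loop erasure with one closed walk attached at each vertex (cf.~\cite{LL}). So by (D3), the \emph{paths} of length at most $T$ between any two vertices have total weight at least $\xi^{-(T+1)}/(2n)\ge n^{-11/10}$.

Let $k:=\lfloor n^{2/3}/2\rfloor$. For $j<k$ let $p_j$ be the conditional probability given $\cF_j$ that one of $x_{j+1},\dots,x_{j+T}$ lies in $A$. Suppose that $S:=\{x_0,\dots,x_{k-1}\}$ is disjoint from $A$. A \emph{crossing} is a path of length at most $T$ from $S$ to $A$ with no inner vertex in $S\cup A$. A crossing from $x_j$ uses only rotors that are unknown at time $t_j$, and the walk cannot follow two different crossings from $x_j$. So $p_j$ is at least the total weight of the crossings from $x_j$.

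Every path of length at most $T$ from $S$ to $A$ contains a crossing. The paths of length at most $T$ that contain a given crossing weigh at most $T^2$ times as much as the crossing. Therefore
\[
 \sum_{j<k}p_j\ge k\,|A|\,n^{-11/10}\,T^{-2}\ge Tn^{1/5}.
\]
Hence the $p_j$ in some residue class modulo $T$ sum to at least $n^{1/5}$. The event defining $p_j$ is determined by $\cF_{j+T}$, and $(1-p)e^p\le1$. So along a fixed residue class, the indicator that none of these events has occurred, multiplied by $\exp(\sum p_j)$, is a supermartingale. Each class thus contributes probability at most $e^{-n^{1/5}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given the first $k$ rounds, the rotors outside $A_k$ are independent and uniform, and $A_{k+1}=\Phi(A_k)$. Let $J:=\lceil5000/\kappa\rceil$, so that $L^{J/2}\ge n^{2/3}$. Since $A_i\supseteq B(s,i)$, applying Lemma~\ref{lem:growth} at most $J$ times gives
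\[
 \Pr\big[|A_{i+J}|<n^{2/3}\big]\le2Je^{-\gamma^{17}|B(s,i)|}.
\]
Likewise, the reversed walk from $v$ satisfies $\Pr[|A'_{j+J}|<n^{2/3}]\le2Je^{-\gamma^{17}|B(v,j)|}$.

Now condition only on the first $i+J$ rounds of the walk from $s$. Until it enters $A_{i+J}$, the reversed walk uses only unknown rotors. So by Lemma~\ref{lem:meet}, the probability that $A_{i+J}$ and $A'_{j+J}$ both have size at least $n^{2/3}$ and are disjoint is at most $ne^{-n^{1/5}}$. If they intersect, then $v\in A_{i+j+2J}$ by Lemma~\ref{lem:closed}(iii). A union bound over $v\in X$ finishes the proof.
\end{proof}

\subsection{Bounding $b_k$ by coincidences}\label{sec:bk}

To verify (D2), it suffices to look at the first two entries of each rotor sequence. Let $Q_j:=\{x_i,\rho_1(x_i),\rho_2(x_i)\colon i<j\}$. The index $j$ is a \emph{coincidence} if $\rho_1(x_j)$ or $\rho_2(x_j)$ lies in $Q_j$. Given $\cF_j$, each of these two vertices is a uniform neighbor of $x_j$. Thus
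\begin{equation}\label{eq:coin}
 \Pr[j\text{ is a coincidence}\mid\cF_j]\le2\bP(x_j,Q_j).
\end{equation}
Let $c_k$ be the number of coincidences $j<k$.

\begin{lem}\label{lem:coin}
$b_k\le3c_k$.
\end{lem}
\begin{proof}
If $x_{j+1}\ne\rho_1(x_j)$, then $j$ is a coincidence. It remains to bound the number $u$ of vertices visited at least twice up to time $t_k$. The walk has traversed the first edges of $x_0,\dots,x_{k-1}$ and the second edges of these $u$ vertices. After discarding the edges that belong to coincidences, the remaining ones have distinct endpoints in $\{x_1,\dots,x_k\}$. So $k+u-2c_k\le k$.
\end{proof}

\begin{lem}\label{lem:sparse}
Let $0<\alpha\le1$, $\kappa=\alpha\eps/12$ and $d^{\alpha/2}\ge6/\beta$. If $\ip{\one_W}{\bP\one_W}\le d^{-\alpha}|W|$ whenever $|W|\le3w$, then (D2) holds.
\end{lem}
\begin{proof}
Let $p_j$ be the conditional probability in \eqref{eq:coin}. The assumption with $W=Q_k$ gives $\sum_{j<k}p_j\le6d^{-\alpha}k$. For $e^t=d^{\alpha/2}$, the process $\exp(tc_k-(e^t-1)\sum_{j<k}p_j)$ is a supermartingale. Hence
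\[
 \Pr[c_k>\theta k/3]\le\exp\big(-\alpha\eps\gamma k/6+6d^{-\alpha/2}k\big)\le e^{-\beta k}.\qedhere
\]
\end{proof}

A general expander may contain dense pieces, such as cliques of size $d/2$, in which coincidences are likely. We show that the walk has many chances to leave such a piece, and that each escape is followed by a long harmless stretch. This resembles the use of relaxed times by Elboim and Sly~\cite{ES}.

\begin{lem}\label{lem:crowded}
There is an absolute constant $d_0$ such that for $d\ge d_0$, $\gamma=d^{-1/300}$ and $\kappa=\gamma^{29}$, condition (D1) implies (D2).
\end{lem}
\begin{proof}
Let $h:=\lceil\gamma^{-2}\rceil$ and $\ell:=\lceil\gamma^{-9}\rceil$. For large $d_0$ we have $\theta\ge\gamma^2$ and $e^{-\gamma h}\le d^{-3}$. Since $\kappa$ determines $d$, we may assume that $n$ is large in terms of $d$. Note that $k\ge k_0\ge\gamma^{-30}$.

Call the index $j$ and the vertex $x_j$ \emph{crowded} if $\dist(x_i,x_j)\le2$ for some $i<j-h$, and \emph{free} otherwise. The indices of two free vertices with a common neighbor differ by at most $h$. So every vertex has at most $h+1$ free neighbors.

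If $j$ is free, then $x_j$ has at most $3h$ neighbors in $Q_j$, and $j$ is a coincidence with conditional probability at most $6h/d\le\gamma^3/2$. By Azuma's inequality, there are more than $\gamma^3k$ free coincidences below $k$ with probability at most $e^{-\gamma^6k/8}$. Let $Y$ be the set of crowded vertices among $x_0,\dots,x_{k-1}$. We claim that
\begin{equation}\label{eq:Y}
 \Pr\big[|Y|>\gamma^3k\big]\le\ell e^{-\gamma^{22}k}.
\end{equation}
This suffices: the two error probabilities add up to at most $e^{-\gamma^{30}k}=e^{-\beta k}$, and outside these events $b_k\le6\gamma^3k\le\theta k$ by Lemma~\ref{lem:coin}.

Let $\sigma_j$ indicate that $j$ is crowded and $j+h,\dots,j+\ell$ are all free. Any $\ell$ consecutive indices contain at most $h$ with $\sigma_j=1$. Therefore
\begin{equation}\label{eq:few}
 \sum_{j<k}\sigma_j\le h(k/\ell+1)\le3\gamma^7k.
\end{equation}

For crowded $j<k$, couple the walk after time $t_j$ with a random walk $z_0=x_j,z_1,\dots,z_\ell$. Then $x_{j+t}=z_t$ for all $t\le\ell$, and $\sigma_j=1$, provided that the following four conditions hold.
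\begin{enumerate}
\item[(a)] $z_1,\dots,z_\ell$ avoid the crowded vertices among $x_0,\dots,x_j$. The probability of this is at least $\eta(x_j)$, where $\eta$ is the function of Lemma~\ref{lem:escape} for the set $Y$.
\item[(b)] $z_0,\dots,z_\ell$ are distinct and avoid the free vertices among $x_0,\dots,x_{j-1}$. This fails with probability at most $\ell(\ell+h+1)/d\le\gamma^{10}$.
\item[(c)] $\dist(z_{t'},z_t)>2$ whenever $t'<t-h$. A ball of radius $2$ has at most $4d^2$ vertices, so by (D1) this fails with probability at most $24d\ell^2e^{-\gamma h}\le\gamma^{10}$.
\item[(d)] $z_h,\dots,z_\ell$ have distance more than $2$ from $x_0,\dots,x_j$. This fails with probability at most $q_j:=\sum_{t=h}^{\ell}\bP^t(x_j,U)$, where $U:=\bigcup_{i<k}B(x_i,2)$.
\end{enumerate}
The sets $Y$ and $U$ are not determined by $\cF_j$. However, they contain the corresponding sets at time $t_j$, so the stated bounds on the conditional probabilities hold for every realization.

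By (D1), $\sum_{j<k}q_j\le24d\ell e^{-\gamma h}k\le\gamma^{10}k$. Lemma~\ref{lem:escape} now gives
\[
 \sum_{j<k}\Ex[\sigma_j\mid\cF_j]\ge\gamma^3|Y|-3\gamma^{10}k.
\]
So if $|Y|>\gamma^3k$, then by \eqref{eq:few} the differences $\Ex[\sigma_j\mid\cF_j]-\sigma_j$ sum to at least $\gamma^6k/2$. In some residue class modulo $\ell$ they sum to at least $\gamma^6k/(2\ell)$. As $\sigma_j$ is determined by $\cF_{j+\ell}$, each class is a martingale difference sequence with at most $2k/\ell$ terms. Azuma's inequality bounds the probability for one class by $e^{-\gamma^{12}k/(16\ell)}\le e^{-\gamma^{22}k}$. This proves \eqref{eq:Y}.
\end{proof}

\subsection{Upper bounds on the quasirandom cover time for common graphs}\label{sec:common}

\begin{lem}\label{lem:spectral}
Conditions (D1) and (D3) hold if $d\ge\beta^{-10}$ and $\gap(G)\ge\gamma$. They also hold with $\gamma=\eps$ for hypercubes of sufficiently large dimension.
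\end{lem}
\begin{proof}
Let $f$ be admissible, with coefficients $f_i$ in an orthonormal eigenbasis of $\bP$. For odd $j$ we have $\ip f{\bP^jf}\ge0$, and so $\sum_i|\lambda_i|^jf_i^2\le2\sum_{\lambda_i>0}\lambda_i^jf_i^2$. Taking the largest odd $j\le k$ gives
\[
 \sum_i|\lambda_i|^kf_i^2\le6\,\ip f{e^{-k(\bI-\bP)}f},
\]
which is also true for $k=0$. By Cauchy--Schwarz, (D1) follows once we show $\ip f{e^{-k(\bI-\bP)}f}\le2e^{-\gamma k}\|f\|^2$. Note that $e^{-\gamma k}\ge n^{-1/16}$ for $k\le w+1$.

If $\gap(G)\ge\gamma$, the inner product is at most $(e^{-\gamma k}+n^{-1/8})\|f\|^2$, as required. On the hypercube, $e^{-k(\bI-\bP)}$ is the noise operator $T_\zeta$ with $\zeta=e^{-2k/d}$. Hypercontractivity states that $\ip f{T_\zeta f}\le\|f\|_{1+\zeta}^2$ under the uniform probability measure \cite[Ch.~9]{OD}. With H\"older's inequality we get
\[
 \ip f{T_\zeta f}/\|f\|^2\le n^{-\frac18\cdot\frac{1-\zeta}{1+\zeta}}=n^{-\frac18\tanh(k/d)}\le\max\{2^{-k/16},n^{-1/16}\}\le e^{-\gamma k}.
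\]

For (D3), note that $\sum_{t\le T}\bP^t$ dominates $((\bI+\bP)/2)^T$ entrywise. If $\gap(G)\ge\gamma$ and $T=\lceil4\gamma^{-1}\ln n\rceil$, the entries of the latter matrix are at least $1/n-1/n^2$. On the hypercube, for $T=\lceil2d\ln d\rceil$, they differ from $1/n$ by at most $\frac1n\sum_{j\ge1}\binom dje^{-jT/d}\le\frac1{2n}$.
\end{proof}

\begin{thm}\label{thm:upperexp}
Fix $d\ge d_0$. For all $d$-regular graphs with $\gap(G)\ge d^{-1/300}$,
\[
 \qEC(G)\le2m\,r^*(G)+\Oh(n)\qquad\text{and}\qquad r^*(G)=\Theta(\log\log n).
\]
The implicit constants depend only on $d$.
\end{thm}
\begin{proof}
The second claim follows from \eqref{eq:balls} and $|B(v,r)|\le d^{r+1}$. For the first we may assume that $n$ is large. By Lemmas~\ref{lem:crowded} and~\ref{lem:spectral}, $G$ is $(\gamma,\gamma^{29})$-dispersing with $\gamma=d^{-1/300}$. Apply Theorem~\ref{thm:main} with $X=V$, $i=t$ and $j=r^*+t$. For all $t$ above a constant, $\gamma^{17}(1+\gamma/2)^t\ge1+t$. Then \eqref{eq:balls} gives
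\[
 \Pr[\tau_{\max}>r^*+2t+C]\le Ce^{-t}+Ce^{-t}\sum_{v}e^{-|B(v,r^*)|}+o(1/n)\le2Ce^{-t}+o(1/n).
\]
Summing over $t<n$ yields $\Ex[\tau_{\max}]\le r^*+\Oh(1)$, and the claim follows from \eqref{eq:time}.
\end{proof}

\begin{thm}\label{thm:cube}
For hypercubes, $\qEC(G)=\Theta(n\log n)$.
\end{thm}
\begin{proof}
The lower bound is the number of edges. By the edge-isoperimetric inequality, a vertex set $W$ induces a subgraph of average degree at most $\log_2|W|$. With $\gamma=\eps$ we have $w=\Oh(d)$, so Lemma~\ref{lem:sparse} applies with $\alpha=1/2$. By Lemma~\ref{lem:spectral}, large hypercubes are $(\eps,\eps/24)$-dispersing. Now use Corollary~\ref{cor:main}(i) with $r=2$.
\end{proof}

\begin{thm}\label{thm:upperlambda}
Fix $0<\alpha\le1/2$. For all $d$-regular graphs with $\lambda(G)\le d^{-\alpha}$ and $d$ sufficiently large in terms of $\alpha$, $\qEC(G)=\Oh_\alpha\big(m+m\frac{\log\log n}{\log d}\big)$.
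\end{thm}
\begin{proof}
Take $\gamma=\eps$. For $|W|\le3w$ we have $\ip{\one_W}{\bP\one_W}\le(\lambda(G)+3w/n)|W|\le d^{-\alpha/2}|W|$. So $G$ is $(\eps,\alpha\eps/24)$-dispersing by Lemmas~\ref{lem:sparse} and~\ref{lem:spectral}. By Cauchy--Schwarz,
\[
 1\le|B(v,r)|\,\|\bP^r(v,\cdot)\|^2\le|B(v,r)|\,(1/n+d^{-2\alpha r}).
\]
Hence Corollary~\ref{cor:main}(i) applies with $r=\Oh_\alpha(1+\log\log n/\log d)$.
\end{proof}

\begin{thm}\label{thm:dense}
There is an absolute constant $C_0$ such that $\qEC(G)=\Theta(m)$ for all $d$-regular graphs with $d\ge(\ln n/\gap(G))^{C_0}$.
\end{thm}
\begin{proof}
We may assume that $n$ is large. Let $\gamma:=\min\{\gap(G),\eps\}$ and $\kappa:=\eps/24$. Then $d\ge\max\{1/\gamma,\frac12\ln n\}^{C_0}$. For large $C_0$ this implies $d\ge\beta^{-10}$, $n>d\ge\gamma^{-C(\kappa)}$, $3w\le\sqrt d$ and $d\ge3\gamma^{-17}\ln n$. As $\ip{\one_W}{\bP\one_W}\le|W|^2/d$, Lemma~\ref{lem:sparse} applies with $\alpha=1/2$. Lemma~\ref{lem:spectral} and Corollary~\ref{cor:main}(i) with $r=1$ give the claim.
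\end{proof}

\section{Lower Bounds on the Quasirandom Cover Time}

We begin with a bound for all graphs of bounded degree and then match the remaining upper bounds. The obstacles are small copies of the slow rotor configurations of Bampas et al.~\cite{Bampas} and Angel and Holroyd~\cite{AH12}, which appear by chance.

Call $B(v,r)$ a \emph{trap} if for every $z\in B(v,r)\setminus\{v\}$, the neighbors of $z$ that are farther from $v$ than $z$ form an initial segment of its rotor sequence. If the mechanism is chosen uniformly at random, the rotor sequences are independent uniform permutations. In a graph of maximum degree $\Delta$, the ball is then a trap with probability at least $2^{-\Delta|B(v,r)|}$. A lower bound on the expected cover time for a random mechanism is also a lower bound on $\qVC(G)$.

\begin{lem}\label{lem:trap}
If $B(v,r)$ is a trap disjoint from $A_i$, then $\tau(v)>i+r$.
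\end{lem}
\begin{proof}
For $1\le j\le r$, the directed edges with at least one endpoint outside $B(v,j)$ form a closed set. It saturates $V\setminus B(v,j)$ and does not touch $B(v,j-1)$. By Lemma~\ref{lem:closed}(i), if $A_k$ avoids $B(v,j)$, then $A_{k+1}$ avoids $B(v,j-1)$.
\end{proof}

\begin{thm}\label{thm:universal}
For all graphs of maximum degree $\Delta=\Oh(1)$, $\qVC(G)=\Omega(n\log\log n)$.
\end{thm}
\begin{proof}
Choose the mechanism at random and let $r:=\lfloor\frac12\log_\Delta\ln n\rfloor$. Balls of radius $2r$ have $\Oh(\log n)$ vertices, and a ball of radius $r$ is a trap with probability $n^{-o(1)}$. Let $k\ge1$ be the first index such that at least $3n/4$ vertices are within distance $r$ of $A_k$. For $i<k$ there are $\Omega(n/\log n)$ disjoint balls of radius $r$ that avoid $A_i$, and their rotor sequences are unknown after round $i$. A union bound over $i$ shows that with probability $1-o(1)$ some trap of radius $r$ avoids $A_{k-1}$. Then $\tau_{\max}\ge k+r$.

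On the other hand, a positive distance from $A_i$ to a vertex $v$ drops by at least $1$ in each round. If it is at least $2$, let $a,x,y$ be the beginning of a shortest path from $A_i$ to $v$. With conditional probability at least $1/\Delta$ we have $\rho_1(x)=y$, and then the distance drops by at least $2$. Let $t:=\lceil r/(1+\frac1{2\Delta})\rceil$. Each vertex within distance $r$ of $A_k$ therefore lies in $A_{k+t}$ with conditional probability $1-o(1)$. So $|A_{k+t}|\ge n/2$ with probability $1-o(1)$. In that case the rounds $k+t+1,\dots,k+r-1$ each take at least $n/2$ steps, and there are $\Omega(r)$ of them.
\end{proof}

\begin{thm}\label{thm:lowerexp}
Under the assumptions of Theorem~\ref{thm:upperexp}, $\qVC(G)\ge2m\,r^*(G)-\Oh(n)$.
\end{thm}
\begin{proof}
Choose the mechanism at random. By \eqref{eq:balls} there is $r=r^*-\Oh(1)$ with $2d\,|B(v,r)|\le|B(v,r^*-1)|$ for all $v$. Also $|B(v,r^*-1)|\ge2(\ln n)^c$ for some $c=c(d)>0$. Let $p_v$ be the probability that $B(v,r)$ is a trap. By the minimality of $r^*$,
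\[
 \sum_vp_v\ge\sum_ve^{-|B(v,r^*-1)|/2}\ge e^{(\ln n)^c}\sum_ve^{-|B(v,r^*-1)|}\ge e^{(\ln n)^c}.
\]
Greedily partition $V$ into $(\ln n)^{\Oh(1)}$ classes such that the balls of radius $r$ within each class are disjoint. In some class, $\sum p_v\ge\ln n+1$, and at most one of its balls contains $s$. So with probability at least $1-1/n$ some trap avoids $s$, and then $\tau_{\max}>r$. The claim follows from \eqref{eq:time} and Corollary~\ref{cor:main}(ii).
\end{proof}

If many balls are trees, the mechanism becomes irrelevant.

\begin{thm}\label{thm:rrg}
Fix $d\ge d_0$. With probability $1-o(1)$, a random $d$-regular graph has the following property. For every mechanism and every starting vertex, the expected vertex and edge cover times of the quasirandom walk are $dn\log_{d-1}\ln n+\Oh(n)$.
\end{thm}
\begin{proof}
With probability $1-o(1)$ we have $\gap(G)\ge1/2$ by Friedman's theorem~\cite{Fr}. By standard subgraph counts (cf.~\cite{LS}), with probability $1-o(1)$ every ball of radius $2\log_{d-1}\ln n$ contains at most one cycle, and at least half of these balls induce trees. Up to this radius, $|B(v,r)|=\Theta((d-1)^r)$. So $r^*=\log_{d-1}\ln n+\Oh(1)$, and Theorem~\ref{thm:upperexp} gives the upper bound.

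A ball that induces a tree is a trap if each vertex other than the center serves its parent last. For every mechanism this has probability at least $d^{-|B(v,r)|}$, which is at least $n^{-1/2}$ for $r=\lfloor\log_{d-1}\ln n\rfloor-3$. There are $n/(\ln n)^{\Oh(1)}$ disjoint such balls avoiding $s$. We conclude as in Theorem~\ref{thm:lowerexp}.
\end{proof}

\begin{thm}\label{thm:lowerlambda}
Under the assumptions of Theorem~\ref{thm:upperlambda}, $\qEC(G)=\Omega_\alpha\big(m+m\frac{\log\log n}{\log d}\big)$.
\end{thm}
\begin{proof}
Since $\qEC(G)\ge m$, we may assume that $r:=\lfloor\log_d\ln n\rfloor-3$ is large. For a random mechanism, each ball of radius $r$ is a trap with probability at least $2^{-d^{r+2}}\ge n^{-1/2}$. At least $n/\ln^2n$ such balls are disjoint. So $\Ex[\tau_{\max}]\ge r-\Oh(1)$, and we apply \eqref{eq:time} and Corollary~\ref{cor:main}(ii).
\end{proof}

Finally, we show that the degree must be large compared to the inverse of the spectral gap.

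\begin{thm}\label{thm:slow}
There is an absolute constant $C_1$ such that for every fixed $d\ge3$ there are arbitrarily large $d$-regular graphs with $\gap(G)\ge d^{-C_1}$ and $\qVC(G)=\Omega(n\log n)$.
\end{thm}
\begin{proof}
Take a $d$-regular graph $G_0$ on $N$ vertices with $\gap(G_0)\ge1/20$ (see~\cite{Fr}), and vertices $s,v$ at distance at least $\log_dN-1$. By \eqref{eq:balls}, the ball of radius $\frac12\log_dN$ around $s$ has at least $N^{2c}$ vertices, where $c=\Theta(1/\ln d)$ and $c\le1/4$. Let $r:=\lfloor c\log_dN\rfloor$ and $X:=B(v,r)$. The set $X$ is disjoint from that ball and has at most $dN^c$ vertices. So in $G_0-X$ the larger balls around $s$ still grow by a factor $1+1/80$ per step until they contain $N/2$ vertices. This happens within radius $D=\Theta(\ln N)$, with absolute constants.

A \emph{block} is a clique on $d+1$ vertices with one edge $\{a,b\}$ removed. Replace every edge $\{x,y\}$ inside $X$ by $K+1$ blocks, joined by the edges $\{x,a_0\}$, $\{b_K,y\}$ and the $K$ \emph{links} $\{b_{i-1},a_i\}$. Choose $K=\Oh(d^3)$ with $rK/d^2\ge\max\{4D,16r\ln d\}$. The resulting graph $G$ is $d$-regular and has $n=(1+o(1))N$ vertices.

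To bound its gap, consider a cut with $q$ edges, and let $S$ be a side that contains at most half of the original vertices. Every cut edge of $G_0$ yields a cut edge of $G$, so $S$ contains $\Oh(q)$ original vertices. Every chain of blocks that meets $S$ contains a cut edge or is attached to one of these vertices. Hence $|S|\le d^{\Oh(1)}q$, and Cheeger's inequality gives $\gap(G)\ge d^{-\Oh(1)}$.

Call a link \emph{blocking} if the initial rotors at its endpoints point to each other. This happens independently with probability $d^{-2}$. Let $W_j$ be the set of vertices reachable from $s$ across at most $j$ blocking links. Every edge leaving $W_j$ is blocking. Hence the directed edges with an endpoint in $W_j$ form a closed set, which saturates $W_j$ and touches only $W_{j+1}$. Thus $A_j\subseteq W_j$ for all $j$.

Every path from $s$ to $v$ ends by crossing $r$ chains, for which there are at most $d^r$ choices. By a Chernoff bound, with probability at least $1-d^{-r}$ each choice contains at least $2D$ blocking links. Then $\tau(v)\ge2D$. As $|A_D|\ge N/2$, the rounds $D+1,\dots,2D-1$ take $\Omega(n\log n)$ steps in total.
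\end{proof}

\section{Behavior on Infinite Graphs}\label{sec:infinite}

Angel and Holroyd~\cite{AH11} proved transience on regular trees by comparison with a branching process. For large degree, our estimates replace the tree structure by a bound on the spectral radius.

\begin{thm}
Let $G$ be an infinite $d$-regular graph with $d\ge d_0$ and $\|\bP\|\le1-d^{-1/300}$. For every mechanism, the quasirandom walk almost surely visits each vertex only finitely often.
\end{thm}
\begin{proof}
With $\gamma=d^{-1/300}$, condition (D1) holds for all $k$ and all finitely supported functions. The proofs of Lemmas~\ref{lem:escape}, \ref{lem:ears} and~\ref{lem:crowded} use only (D1). They therefore apply with $w=\infty$ and with ``small'' meaning finite.

If a vertex is visited infinitely often, then so are its neighbors, and hence all vertices. In particular, all $t_k$ are finite. If the walk visits $x_0$ between times $t_{k-1}$ and $t_k$, then $x_0,\dots,x_{k-1}$ lie in one strongly connected component of $\Gamma_k$. For $k\ge k_0$ this has probability at most $e^{-\beta k}+e^{-\gamma k/10}$. By the Borel--Cantelli lemma $x_0$, and therefore every vertex, is visited finitely often.
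\end{proof}

\section{Discussion}

One random choice per vertex suffices to beat both the random and the worst-case deterministic walk on expanders of large degree, and on the edges of the hypercube. On these expanders, the cover time is determined up to a constant number of rounds by the volumes of small balls.

Several cases remain open. We did not optimize the exponent $1/300$, and our constant $d_0$ is very large. The behavior on trees suggests that Theorem~\ref{thm:rrg} may hold for all $d\ge4$. For the vertex cover time of the hypercube we have no matching lower bound. Finally, tori of fixed dimension $d\ge3$ are not dispersing, and we do not know whether random initial rotors improve on the bound $\Oh(n^{1+1/d})$ of~\cite{FS} for every mechanism.

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{AH11} O.~Angel and A.~E. Holroyd. Rotor walks on general trees. \emph{SIAM J. Discrete Math.} 25:423--446, 2011.

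\bibitem{AH12} O.~Angel and A.~E. Holroyd. Recurrent rotor-router configurations. \emph{J. Comb.} 3:185--194, 2012.

\bibitem{Bampas} E.~Bampas, L.~G\c{a}sieniec, N.~Hanusse, D.~Ilcinkas, R.~Klasing, and A.~Kosowski. Euler tour lock-in problem in the rotor-router model. In \emph{Proc. DISC}, 2009.

\bibitem{BCF} P.~Berenbrink, C.~Cooper, and T.~Friedetzky. Random walks which prefer unvisited edges: exploring high girth even degree expanders in linear time. \emph{Random Structures Algorithms} 46:36--54, 2015.

\bibitem{BP} A.~Bou-Rabee and Y.~Peres. Eulerian walkers on $\mathbb{Z}^2$ have range exponent $2/3$. arXiv:2608.23545, 2026.

\bibitem{BK} A.~Broder and A.~Karlin. Bounds on the cover time. \emph{J. Theoret. Probab.} 2:101--120, 1989.

\bibitem{CF} C.~Cooper and A.~Frieze. The cover time of random regular graphs. \emph{SIAM J. Discrete Math.} 18:728--740, 2005.

\bibitem{CS} J.~Cooper and J.~Spencer. Simulating a random walk with constant error. \emph{Combin. Probab. Comput.} 15:815--822, 2006.

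\bibitem{DFS} B.~Doerr, T.~Friedrich, and T.~Sauerwald. Quasirandom rumor spreading. In \emph{Proc. SODA}, 2008.

\bibitem{ES} D.~Elboim and A.~Sly. Infinite cycles in the interchange process in five dimensions. arXiv:2211.17023, 2022.

\bibitem{Fe} U.~Feige. A tight lower bound on the cover time for random walks on graphs. \emph{Random Structures Algorithms} 6:433--438, 1995.

\bibitem{FLP} L.~Florescu, L.~Levine, and Y.~Peres. The range of a rotor walk. \emph{Amer. Math. Monthly} 123, 2016. arXiv:1408.5533.

\bibitem{Fr} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195(910), 2008.

\bibitem{FS} T.~Friedrich and T.~Sauerwald. The cover time of deterministic random walks. \emph{Electron. J. Combin.} 17, 2010. arXiv:1006.3430.

\bibitem{HP} A.~E. Holroyd and J.~Propp. Rotor walks and Markov chains. In \emph{Algorithmic Probability and Combinatorics}, Contemp. Math. 520, 2010.

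\bibitem{Jo} T.~Johansson. The cover time of a biased random walk on a random regular graph of odd degree. arXiv:1805.05780, 2018.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LS} E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} 153:475--510, 2010.

\bibitem{MS} J.~A. Mingo and R.~Speicher. Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} 262:2272--2288, 2012.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{OS} T.~Orenshtein and I.~Shinkar. Greedy random walk. \emph{Combin. Probab. Comput.} 23, 2014. arXiv:1101.5711.

\bibitem{PDDK} V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy. Eulerian walkers as a model of self-organized criticality. \emph{Phys. Rev. Lett.} 77:5079--5082, 1996.

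\bibitem{YWB} V.~Yanovski, I.~A. Wagner, and A.~M. Bruckstein. A distributed ant algorithm for efficiently patrolling a network. \emph{Algorithmica} 37:165--186, 2003.

\bibitem{Zu91} D.~Zuckerman. On the time to traverse all edges of a graph. \emph{Inform. Process. Lett.} 38:335--337, 1991.

\bibitem{Zu92} D.~Zuckerman. A technique for lower bounding the cover time. \emph{SIAM J. Discrete Math.} 5:81--87, 1992.

\end{thebibliography}

\end{document}
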